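\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill $\blacksquare$\medskip}

\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\im}{\operatorname{im}}

\title{Maximal rank of unbalanced tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximal rank of a real or complex $m\times n\times (mn-k)$ tensor is $mn-3\sqrt{3k}+O(k^{2/5})$ whenever $m,n\ge\sqrt{3k}$.
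This solves asymptotically a problem of Atkinson and Stephens. More generally, we find the asymptotics of the difference between $mn$ and the maximal rank of an
$m\times n\times p$ tensor throughout the range where $p/(m+n)$ and $mn-p$ are large.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be either $\R$ or an algebraically closed field, and let $r(m,n,p)$ be the maximal rank of a tensor in $\F^m\ot\F^n\ot\F^p$.
Following \cite{AL2}, we call a subspace of $A\ot B$ {\it perfect} if it is spanned by decomposable tensors.
The rank of a tensor is the least dimension of a perfect subspace containing its $p$ slices (see \cite[Prop.\ 14.45]{BCS}).
For a subspace $M\sub A\ot B$, let $\delta(M)$ be the maximal codimension of a perfect subspace containing $M$. For $1\le k<mn$, set
$$\delta(m,n,k):=mn-r(m,n,mn-k).$$
This is the minimum of $\delta(M)$ over all subspaces $M\sub\F^m\ot\F^n$ of codimension $k$.

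In 1979 Atkinson and Stephens \cite{AS} showed that $\delta(m,n,k)$ does not depend on $m$ and $n$ once $m,n\ge k$ (see \cite{SMS} for the real case),
and conjectured that the common value $\delta(k)$ is $\lceil k/2\rceil$. The case $k=2$ was analyzed completely in \cite{AL2}.
Bshouty \cite{Bs} disproved the conjecture by showing that $\delta(k)\le 4\sqrt{2k}+O(1)$. To our knowledge, even the order of growth of $\delta(k)$ has remained open.
We determine it, together with the leading constant.

\medskip

\noindent
{\bf Theorem A}. {\it For $m,n\ge\sqrt{3k}$ one has
$$r(m,n,mn-k)=mn-3\sqrt{3k}+O(k^{2/5}).$$}

\noindent
All constants implied by the $O$-notation in this paper are absolute.
Since a space of matrices is reflexive exactly when its annihilator is perfect, Theorem A also says that every $k$-dimensional space of matrices has a reflexive subspace
of dimension at least $(3\sqrt3-o(1))\sqrt k$, and that $3\sqrt 3$ is the best constant.

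Theorem A is a special case of a formula covering all formats with one long side. For $m\le n$ and $1\le k<mn$, set
$$\Phi(m,n,k):=\begin{cases}
3\sqrt{3k}, & k\le \frac{m^2}{3},\\[3pt]
\frac1m\bigl(\sqrt{k}+\sqrt{k+m^2}\bigr)^2, & \frac{m^2}{3}\le k\le \frac{mn^2}{m+2n},\\[3pt]
\frac{mn(m+n)}{mn-k}, & k\ge \frac{mn^2}{m+2n}.
\end{cases}$$

\medskip

\noindent
{\bf Theorem B}. {\it Let $m\le n$, $p=mn-k$ and $\eta=k^{-1/2}+n/p$. Then, as $\eta\to 0$,
$$\delta(m,n,k)=\bigl(1+O(\eta^{1/5})\bigr)\,\Phi(m,n,k).$$}

This lets us compare the maximal rank with the generic rank $g(m,n,p)$. Blekherman and Teitler \cite{BT} proved that $r\le 2g$, and recently
Buczy\'nski and Micha\l ek \cite{BM} proved that $r(n,n,n)/g(n,n,n)\to 1$. In our range both ranks are $(1-o(1))mn$, so the question is whether their second terms agree.
For square slices there is a sharp threshold.

\medskip

\noindent
{\bf Theorem C}. {\it Assume that $\F$ is algebraically closed. Let $n\to\infty$ and $p/n^2\to\theta$, where $0<\theta<1$. Then
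$$\frac{r(n,n,p)-g(n,n,p)}{n}\ \longrightarrow\ \begin{cases} 0, & \theta\le 2/3,\\ \frac{2}{\theta}-3\sqrt{3(1-\theta)}>0, & \theta>2/3.\end{cases}$$}

The upper bound for $\delta(m,n,k)$ is a dimension count in a smaller format. In Theorem A this format has two sides close to $\sqrt{3k}$ (sides close to $\sqrt{2k}$ would give Bshouty's constant).
The main work is the lower bound, which has to hold for every subspace $M$. In Theorem \ref{hook-thm} we prove it when no nonzero element of $M$ is supported
on a given small set of rows and columns. In Sections \ref{quot-sec} and \ref{bounds-sec} we reduce to this case at a negligible cost.

Our method does not give the exact value of $\delta(k)$, and we do not know the true size of the error term in Theorem A.

\section{Subspaces transversal to a hook}

\subsection{Spanning sets of matrix entries}

We will use the following theorem of Edmonds \cite{E}. A finite family of vectors $\Omega$ spanning a space of dimension $c$ contains $w$ disjoint bases if and only if
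\begin{equation}\label{edmonds-eq}
|\Omega|-|F|\ge w\,(c-\rk F)\quad\text{for every subfamily } F\sub\Omega.
\end{equation}

\begin{lemma}\label{spanning-lem}
Let $M\sub A\ot B$ be a subspace, and let $s,w$ be positive integers with $w\dim M\le s\dim(A\ot B)$.
Then there exist bases $(e_i)$ of $A$ and $(f_j)$ of $B$, and subsets $\sigma_{ij}\sub\{1,\ldots,w\}$ of size $\le s$, with the following property.
If $c_{ij}\in M^*$ denotes the coefficient of $e_i\ot f_j$, then for each $l=1,\ldots,w$, the $c_{ij}$ with $l\in\sigma_{ij}$ span $M^*$.
\end{lemma}

\begin{proof}
Set $c=\dim M$ and $N=\dim(A\ot B)$. For a set $E$ of $c$ positions $(i,j)$, the condition that $(c_{ij})_{(i,j)\in E}$ is a basis of $M^*$ defines a Zariski open
set $U_E$ of pairs of bases. Choose a pair lying in every nonempty $U_E$. Whether $U_E$ is empty does not change when we permute the rows or the columns.
Hence, the collection of those $E$ which give a basis of $M^*$ is invariant under a group acting transitively on the positions.
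This collection is nonempty, so a uniformly random member of it contains any given position with probability $c/N$.
It follows that any $d$ of the vectors $c_{ij}$ have rank $\ge cd/N$.

Let $\Omega$ consist of $s$ copies of each $c_{ij}$. Then $\rk F\ge c|F|/(sN)$ for $F\sub\Omega$, so
$$w(c-\rk F)\le \frac{wc}{sN}\,(sN-|F|)\le |\Omega|-|F|.$$
By \eqref{edmonds-eq}, there are $w$ disjoint bases in $\Omega$. We let $\sigma_{ij}$ be the set of $l$ such that the $l$th basis contains a copy of $c_{ij}$.
\end{proof}

\subsection{Bound on the rank}

\begin{definition}
A {\it hook of width $h$} in $A\ot B$ is a subspace of the form $A'\ot B+A\ot B'$, where $A'\sub A$ and $B'\sub B$ have dimension $h$.
\end{definition}

\begin{theorem}\label{hook-thm}
Let $s,w$ be positive integers, and let $A$ and $B$ have dimensions $a,b>2w$. Let $M\sub A\ot B$ be a subspace such that $M\cap H=0$ for some hook $H$ of width $2w$, and
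$$w\dim M\le s(a-2w)(b-2w).$$
Then
$$\delta(M)\ge w\left(\left\lfloor\frac{a-2w}{s}\right\rfloor+\left\lfloor\frac{b-2w}{s}\right\rfloor\right).$$
\end{theorem}

We will degenerate the tensor by rescaling, and decompose the limit in such a way that the summation map has surjective differential.
Rescaling is a classical tool for bounding the rank (see \cite{AS,SMS}); for the use of regular decompositions of special tensors, cf.\ \cite{BM}.

\begin{proof}
Let $H=A'\ot B+A\ot B'$, and choose complements $A=A'\oplus A''$, $B=B'\oplus B''$. Set $C=M^*$, and let $T\in A\ot B\ot C$ be the tensor of the embedding of $M$,
so that $\rk T=ab-\delta(M)$. Let $T_t$ be the image of $T$ under the operators on $A$ and $B$ which multiply $A'$, $B'$ by $t$ and fix $A''$, $B''$ pointwise.
Then $\rk T_t=\rk T$ for $t\neq 0$.

Since $M\cap H=0$, the projection $M\to A''\ot B''$ is injective. Applying Lemma \ref{spanning-lem} to its image, we get bases $(e_i)$ of $A''$ and $(f_j)$ of $B''$,
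and sets $\sigma_{ij}$. We have
$$T_0=\sum_{i,j}e_i\ot f_j\ot c_{ij}.$$

Fix distinct scalars $z_0,z_1,\ldots$, and identify each of $A'$ and $B'$ with the space of $w$-tuples of polynomials in $z$ of degree $\le 1$.
By grouping the vectors $f_j$, write
$$B''=B_0\oplus B_1\oplus\cdots\oplus B_q,\qquad q=\lfloor (b-2w)/s\rfloor,$$
where $\dim B_J=s$ for $J\ge 1$. For each $J\ge1$ choose general linear forms $\beta_{J1},\ldots,\beta_{Jw}$ on $B_J$.
Thus, any $s$ or fewer of them are linearly independent, and none vanishes on a basis vector $f_j\in B_J$. Extend them by zero to $B'$ and to the other summands of $B''$.
Define linear forms on $A\ot B$ by
$$\phi_{Jl}(x\ot y)=u_l(z_J)\,\beta_{Jl}(y),\qquad 1\le J\le q,\ \ 1\le l\le w,$$
where $(u_1(z),\ldots,u_w(z))$ is the $A'$-component of $x$. Exchanging the roles of $A$ and $B$, we get a decomposition $A''=A_0\oplus\cdots\oplus A_{q'}$,
where $q'=\lfloor (a-2w)/s\rfloor$, and linear forms $\psi_{Il}$. Together these forms give a linear map
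$$\Pi:A\ot B\to \F^D,\qquad D=w(q+q').$$
We have to show that $\rk T\le ab-D$.

\begin{claim}\label{kernel-claim}
The map $\Pi$ is surjective, and $\ker\Pi=(A''\ot B'')\oplus S$, where $S=H\cap\ker\Pi$ is perfect.
\end{claim}

\begin{claimproof}
The space $A\ot B$ is the direct sum of $A''\ot B''$, $A'\ot B'$, the spaces $A'\ot B_J$ and the spaces $A_I\ot B'$.
The form $\phi_{Jl}$ vanishes on all summands except $A'\ot B_J$. For a given $J\ge 1$, choose a basis of $A'$ for which the $w$ functions $u\mapsto u_l(z_J)$ are among the coordinates,
and split $A'\ot B_J$ into the pieces $u\ot B_J$, with $u$ in this basis. Split $A_I\ot B'$ in the same way.
Now each of our $D$ forms is nonzero on exactly one piece, and different forms correspond to different pieces.
Since all elements of a piece are decomposable, the claim follows.
\end{claimproof}

Next, we move the tensors $e_i\ot f_j$ inside $\ker\Pi$. Suppose $e_i\in A_I$ and $f_j\in B_J$, where $I,J\ge0$.
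Let $u_{ij}\in A'$ (resp., $v_{ij}\in B'$) be the tuple whose $l$th entry is $z-z_J$ (resp., $z-z_I$) for $l\in\sigma_{ij}$, and whose other entries are zero. Set
$$x_{ij}=e_i+u_{ij},\qquad y_{ij}=f_j+v_{ij}.$$

\begin{claim}\label{tangent-claim}
One has $\Pi(x_{ij}\ot y_{ij})=0$. For each $l\in\sigma_{ij}$, the space $\Pi(x_{ij}\ot B+A\ot y_{ij})$ contains the standard basis vectors of $\F^D$ corresponding to all the forms
$\phi_{Kl}$ and $\psi_{Kl}$.
\end{claim}

\begin{claimproof}
By symmetry, it is enough to treat the forms $\phi_{Kl}$. For any $l$ we have
$$\phi_{Kl}(x_{ij}\ot y_{ij})=(u_{ij})_l(z_K)\,\beta_{Kl}(f_j).$$
The first factor vanishes for $K=J$, and the second for $K\neq J$.

Now let $l\in\sigma_{ij}$. If $K\ne J$, then, since $|\sigma_{ij}|\le s$, there is $y\in B_K$ with $\beta_{Kl}(y)=1$ and $\beta_{Kl'}(y)=0$ for the other $l'\in\sigma_{ij}$.
Then $\phi_{Kl}(x_{ij}\ot y)=z_K-z_J\neq0$, while the other $D-1$ forms vanish on $x_{ij}\ot y$.
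If $K=J$, let $u\in A'$ have the constant $1$ as its $l$th entry and zeros elsewhere. Then $\phi_{Jl}(u\ot y_{ij})=\beta_{Jl}(f_j)\ne0$, while the other $D-1$ forms vanish on $u\ot y_{ij}$.
\end{claimproof}

By these two claims, $x_{ij}\ot y_{ij}-e_i\ot f_j\in S$. Hence, if $(x_\nu\ot y_\nu)$ is a basis of $S$ consisting of decomposable tensors, then
\begin{equation}\label{dec-eq}
T_0=\sum_{i,j}x_{ij}\ot y_{ij}\ot c_{ij}+\sum_\nu x_\nu\ot y_\nu\ot c_\nu
\end{equation}
for some $c_\nu\in C$, possibly zero. The tensors $x_{ij}\ot y_{ij}$ and $x_\nu\ot y_\nu$ form a basis of $\ker\Pi$, so there are $R=ab-D$ terms in \eqref{dec-eq}.

Consider the summation map $\Sigma:(A\times B\times C)^R\to A\ot B\ot C$ and its differential at the point given by \eqref{dec-eq}.
Varying the third factors, we see that the image of the differential contains $(\ker\Pi)\ot C$. It also contains all the spaces $(x_{ij}\ot B+A\ot y_{ij})\ot c_{ij}$.
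These span $\F^D\ot C$ modulo $(\ker\Pi)\ot C$, by Claim \ref{tangent-claim} and because the $c_{ij}$ with $l\in\sigma_{ij}$ span $C$ for every $l$.
So the differential is surjective, and the image of $\Sigma$ contains a neighborhood of $T_0$ (in the usual topology for $\F=\R$, and in the Zariski topology otherwise).
This neighborhood contains $T_t$ for some $t\neq0$. Hence, $\rk T\le R$.
\end{proof}

\subsection{General subspaces}

The usual dimension count shows that Theorem \ref{hook-thm} is close to optimal for a general $M$.

\begin{lemma}\label{generic-lem}
Let $1\le c\le ab$, and let $M$ be the span of the slices of a general tensor in $\F^a\ot\F^b\ot\F^c$. Then $\dim M=c$ and
$$\delta(M)\le\frac{ab(a+b)}{a+b+c}.$$
If $a=b\to\infty$ and $c/a^2\to\theta\in(0,1)$, then $\delta(M)/a\to 2/\theta$.
\end{lemma}

\begin{proof}
The tensors of rank $\le R$ form the image of a polynomial map from a space of dimension $R(a+b+c)$. So a general tensor has rank $\ge abc/(a+b+c)$, which gives the inequality.

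For the second assertion, fix $s,w$ with $w/s<1/\theta$. A hook of width $2w$ has dimension $\le 4wa$, which is less than $a^2-c$ for large $a$.
So a general $M$ meets it trivially, and Theorem \ref{hook-thm} gives $\liminf\delta(M)/a\ge 2w/s$. Now let $w/s\to1/\theta$.
\end{proof}

\section{Passing to quotients}\label{quot-sec}

\subsection{Some lemmas}

In this section $M\sub A\ot B$ is an arbitrary subspace, and $\mu:A\ot B\to Q=(A\ot B)/M$ is the projection.
By a {\it quotient} of $M$ we mean its image $\ov M$ in $(A/X)\ot(B/Y)$, for some subspaces $X\sub A$ and $Y\sub B$. Note that
\begin{equation}\label{codim-eq}
\codim\ov M=\codim M-\dim\mu(X\ot B+A\ot Y).
\end{equation}

\begin{lemma}\label{quot-lem}
One has $\delta(M)\ge\delta(\ov M)$, with equality if $M\supset X\ot B+A\ot Y$.
\end{lemma}

\begin{proof}
The kernel $X\ot B+A\ot Y$ of the projection to $(A/X)\ot(B/Y)$ is perfect, and decomposable tensors lift to decomposable tensors.
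So a subspace containing this kernel is perfect if and only if its image is. Such a subspace and its image have the same codimension.
\end{proof}

The next lemma is a variant of the fact, used in \cite{J} and \cite{AL1}, that a $\rho\times\rho$ matrix can be made diagonalizable by a perturbation of rank $\le\rho/2$.

\begin{lemma}\label{slice-lem}
For all $u\in A$ and $v\in B$, the spaces $\mu(u\ot B)$ and $\mu(A\ot v)$ have dimension $\le 2\delta(M)$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to consider $\rho=\dim\mu(u\ot B)$, with $u\neq0$. Composing $\mu$ with a projection onto $\mu(u\ot B)$ only enlarges $M$, so we can assume that $Q=\mu(u\ot B)$.
Write $B=K\oplus V$, where $K$ is the kernel of $y\mapsto\mu(u\ot y)$ and $\dim V=\rho$. Complete $u$ to a basis $u,x_1,x_2,\ldots$ of $A$.
There are operators $N_i:B\to V\sub B$ such that $\mu(x_i\ot y)=\mu(u\ot N_iy)$, and $M$ is spanned by $u\ot K$ and by the tensors $x_i\ot y-u\ot N_iy$.

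Decompose $V$ into cyclic $\F[N_i]$-modules. At most $\lfloor\rho/2\rfloor$ of them have dimension $\ge2$, and the rest are spanned by eigenvectors.
So $V$ is generated over $\F[N_i]$ by the eigenvectors of $N_i|_V$ together with $\lfloor\rho/2\rfloor$ further vectors.
This is an open condition on the latter vectors, so we can choose them to be the same for all $i$. Let $Z\sub V$ be their span.
The subspace $M+u\ot Z$ has codimension $\ge\rho/2$, and we will check that it is perfect.

Fix $i$. If $(N_i-\lambda)y\in K+Z$ for some $\lambda\in\F$, then
$$x_i\ot y-u\ot N_iy\equiv (x_i-\lambda u)\ot y \mod u\ot(K+Z).$$
Thus, it suffices to see that such vectors $y$ span $B$. They include all eigenvectors of $N_i$, and also $(N_i-\lambda)^{-1}(K+Z)$ whenever $\lambda$ is not an eigenvalue.
As $\F$ is infinite, the operators $(N_i-\lambda)^{-1}$ span $\F[N_i]$. So the span of these vectors $y$ contains $\F[N_i](K+Z)$ and all eigenvectors, and hence contains $K+V=B$.
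\end{proof}

The following application of an argument of Flanders \cite{F} describes the intersection of $M$ with a general hook.

\begin{lemma}\label{hook-lem}
Let $1\le h\le\min(\dim A,\dim B)$. There exist linearly independent $u_1,\ldots,u_h\in A$, linearly independent $v_1,\ldots,v_h\in B$, and subspaces $X\sub A$, $Y\sub B$,
such that for the hook $H=\sum_i (u_i\ot B+A\ot v_i)$ the following holds.

\noindent
(i) $\mu(X\ot B+A\ot Y)\sub\mu(H)$.

\noindent
(ii) If $\sum_i (u_i\ot y_i+x_i\ot v_i)\in M$, then all $x_i$ are in $X$ and all $y_i$ are in $Y$.
\end{lemma}

\begin{proof}
For $(u,v)\in A^h\times B^h$, consider the map
$$L_{u,v}:A^h\oplus B^h\to Q,\qquad (x,y)\mapsto\sum_i\mu(u_i\ot y_i+x_i\ot v_i).$$
It depends linearly on $(u,v)$. Choose $(u,v)$ general, so that both tuples are linearly independent and $L=L_{u,v}$ has the maximal possible rank.
Then every $L'=L_{u',v'}$ sends $\ker L$ to $\im L=\mu(H)$, since otherwise $L+tL'$ would have a larger rank for general $t$. Set
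$$X=\{x\in A\ |\ \mu(x\ot B)\sub\mu(H)\},\qquad Y=\{y\in B\ |\ \mu(A\ot y)\sub\mu(H)\}.$$
Then (i) holds by definition, and (ii) follows by taking $(u',v')$ with a single nonzero entry.
\end{proof}

\subsection{Reduction to a small format}

\begin{prop}\label{small-prop}
Let $M\sub A\ot B$ have codimension $k\ge1$. Then $M$ has a quotient $\ov M\sub (A/X)\ot(B/Y)$ with
$$\dim A/X\le2\delta(M),\qquad \dim B/Y\le 2\delta(M),\qquad \codim\ov M\ge k-4\delta(M).$$
\end{prop}

\begin{proof}
Apply Lemma \ref{hook-lem} with $h=1$. By (ii), $X$ contains the kernel of $x\mapsto\mu(x\ot v_1)$, and $Y$ contains the kernel of $y\mapsto\mu(u_1\ot y)$.
By Lemma \ref{slice-lem}, both maps have rank $\le2\delta(M)$, and so $\dim\mu(H)\le4\delta(M)$. The last inequality now follows from (i) and \eqref{codim-eq}.
\end{proof}

In particular, $k\le4\delta(M)+4\delta(M)^2$ (compare the inequality between the maximal ranks of slices in different directions in \cite{BCLSZ}).
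So we already have $\delta(M)\ge(\sqrt{k+1}-1)/2$, which is the correct order of growth of $\delta(k)$.

\section{Bounds for $\delta(m,n,k)$}\label{bounds-sec}

\subsection{The function $\Phi$}

We keep the notation of Theorem B and write $\Phi=\Phi(m,n,k)$.

\begin{lemma}\label{Phi-lem}
The number $\Phi$ is the minimum of
$$f(x,y)=\frac{xy(x+y)}{xy-k}$$
over real $x,y$ with $0<x\le m$, $0<y\le n$ and $xy>k$. It is attained at a point $(x_0,y_0)$ with the following properties.

\noindent
(i) Either $\Phi\le4y_0$ or $(x_0,y_0)=(m,n)$.

\noindent
(ii) $y_0\le\Phi\le12\eta k$.

\noindent
(iii) If $0<a\le m$ and $ab\ge k/2$, then $a+b\ge y_0/6$.
\end{lemma}

\begin{proof}
For a fixed product $xy$, the sum $x+y$ is smallest when $x=y$, or when $x=m\le y$. The derivative of $f(x,x)$ has the sign of $x^2-3k$.
The derivative of $f(m,y)$ has the sign of $my^2-2ky-mk$, and this polynomial has a unique positive root
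$$y_1=\frac{k+\sqrt{k^2+m^2k}}{m}.$$
We have $y_1\le m$ exactly when $k\le m^2/3$, and $y_1\le n$ exactly when $k\le mn^2/(m+2n)$. So in the three cases of the definition of $\Phi$ the minimum is attained at
$$(x_0,y_0)=(\sqrt{3k},\sqrt{3k}),\qquad (m,y_1),\qquad (m,n),$$
respectively. Using $f(m,y_1)=m+2y_1$, we get the stated values.

In all cases $x_0\le y_0$ and $x_0y_0\le3k$, since $my_1\le 3k$ for $m^2\le3k$. Also, $x_0\ge1/\eta$, since $m\ge p/n$.
In the first two cases $x_0y_0\ge2k$, so
$$\Phi\le2(x_0+y_0)\le4y_0\le12k/x_0\le12\eta k.$$
In the third case $\Phi\le 3k\cdot 2n/p\le6\eta k$. As $f(x,y)>x+y$, this proves (i) and (ii).
Finally, in (iii) we have $a+b\ge\sqrt{2k}\ge y_0/6$ in the first case, and $b\ge k/(2m)\ge y_0/6$ in the other two.
\end{proof}

\subsection{Proof of Theorem B}

We begin with the upper bound.

\begin{prop}\label{upper-prop}
One has $\delta(m,n,k)\le(1+k^{-1/2})\Phi$.
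\end{prop}

\begin{proof}
Set $a=\lceil x_0\rceil\le m$ and $b=\lceil y_0\rceil\le n$. By Lemma \ref{generic-lem}, there is a subspace $\ov M\sub\F^a\ot\F^b$ of codimension $k$ with $\delta(\ov M)\le f(a,b)$.
By Lemma \ref{quot-lem}, the same bound holds for its preimage in $\F^m\ot\F^n$, which also has codimension $k$. Since $x_0+y_0\ge2\sqrt k$, we have
\[f(a,b)=\frac{a+b}{1-k/(ab)}\le\frac{x_0+y_0+2}{1-k/(x_0y_0)}\le(1+k^{-1/2})\Phi.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem B]
Set $\eps=\eta^{1/5}$, which we assume to be sufficiently small, and $\tau=\Phi/y_0\ge1$. Let $M_0\sub\F^m\ot\F^n$ be a subspace of codimension $k$.
In view of Proposition \ref{upper-prop}, we only need to prove that $\delta(M_0)\ge(1-O(\eps))\Phi$. So we can assume that $\delta(M_0)\le\Phi$.

\medskip

\noindent
{\bf Step 1}. {\it Choice of a quotient}. By Proposition \ref{small-prop}, $M_0$ has a quotient $M_1\sub A_1\ot B_1$ of codimension $\ge k-4\Phi$, with
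$$\dim A_1+\dim B_1\le\min(m+n,4\Phi)\le16y_0,$$
where we used Lemma \ref{Phi-lem}(i). Set $\lambda=\tau/\eps^3$. Among all quotients $M\sub A\ot B$ of $M_1$, choose one which maximizes
$$\codim M-\lambda(\dim A+\dim B).$$
Let $a\le m$, $b\le n$ and $c\le p$ be the dimensions of $A$, $B$ and $M$, and let $\mu$ be the projection to $(A\ot B)/M$. By Lemma \ref{quot-lem}, $\delta(M_0)\ge\delta(M)$.

Comparing $M$ with its own quotients and using \eqref{codim-eq}, we get
\begin{equation}\label{exp-eq}
\lambda(\dim X+\dim Y)\le\dim\mu(X\ot B+A\ot Y)
\end{equation}
for all subspaces $X\sub A$, $Y\sub B$. Comparing $M$ with $M_1$ and using Lemma \ref{Phi-lem}(ii), we get
\begin{equation}\label{loss-eq}
k-(ab-c)\le4\Phi+16\lambda y_0\le20\Phi/\eps^3\le240\,\eps^2k.
\end{equation}
In particular, $ab\ge k/2$. So by Lemma \ref{Phi-lem}(ii),(iii),
\begin{equation}\label{size-eq}
\frac{y_0}{6}\le a+b\le16y_0,\qquad \min(a,b)\ge\frac{ab}{a+b}\ge\frac{k}{32y_0}\ge\frac{\tau}{384\,\eps^5}.
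\end{equation}

\medskip

\noindent
{\bf Step 2}. {\it Bound on $\dim M$}. We claim that
\begin{equation}\label{density-eq}
\Phi c\le(1+O(\eps))\,ab(a+b).
\end{equation}
Assume first that $\tau\le1/\eps$. By Lemma \ref{Phi-lem}, we have $\Phi\cdot(ab-k)\le ab(a+b)$ (this is trivial if $ab\le k$). Hence, by \eqref{loss-eq},
$$\Phi c\le ab(a+b)+240\,\eps^2k\tau y_0\le ab(a+b)+240\,\eps ky_0.$$
Since $ky_0\le12ab(a+b)$, this gives \eqref{density-eq}.

Now assume that $\tau>1/\eps$. Then $(x_0,y_0)=(m,n)$ by Lemma \ref{Phi-lem}(i), so $\tau=m(m+n)/p$ and $p\le2\eps mn$.
By \eqref{loss-eq}, $ab\ge(1-O(\eps))mn$, and therefore $a\ge(1-O(\eps))m$ and $b\ge(1-O(\eps))n$. Since $\Phi c\le\Phi p=mn(m+n)$, we again get \eqref{density-eq}.

\medskip

\noindent
{\bf Step 3}. {\it Choice of a hook}. Set
$$s=\lceil1/\eps\rceil,\qquad w=\left\lfloor(1-\gamma\eps)\frac{s\Phi}{a+b}\right\rfloor,$$
where $\gamma$ is a large absolute constant. By \eqref{size-eq}, the number $s\Phi/(a+b)$ lies between $1/(16\eps)$ and $12\tau/\eps$. Thus,
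\begin{equation}\label{w-eq}
1\le w\le\frac{12\tau}{\eps},\qquad \frac ws\,(a+b)\ge(1-O(\eps))\Phi,\qquad s+w=O(\eps^4)\min(a,b).
\end{equation}
The constants in \eqref{density-eq} and in the last estimate of \eqref{w-eq} do not depend on $\gamma$. So we can fix $\gamma$ such that
\begin{equation}\label{hyp-eq}
wc\le s(a-2w)(b-2w).
\end{equation}

Apply Lemma \ref{hook-lem} to $M$ with $h=2w$. By part (i) and \eqref{exp-eq}, we have $\dim X+\dim Y\le2w(a+b)/\lambda$.
By part (ii), $M\cap H$ is contained in the perfect subspace $P=\sum_i(u_i\ot Y+X\ot v_i)$, and
$$\dim P\le\frac{4w^2(a+b)}{\lambda}=O(\eps\tau y_0)=O(\eps\Phi).$$
Let $M'$ be a complement to $M\cap H$ in $M$. Then $M'\cap H=0$, so by \eqref{hyp-eq}, Theorem \ref{hook-thm} applies to $M'$.
Adding $P$ to a perfect subspace containing $M'$ gives a perfect subspace containing $M$. Hence, by \eqref{w-eq},
\[\delta(M)\ge\delta(M')-\dim P\ge\frac ws\,(a+b-4w-2s)-O(\eps\Phi)\ge(1-O(\eps))\Phi.\qedhere\]
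\end{proof}

\subsection{Proofs of Theorems A and C}

\begin{proof}[Proof of Theorem A]
We can assume that $m\le n$. Since $0\le\delta(m,n,k)\le k$, we can also assume that $k$ is large.
We have $k\le m^2/3$, so $\Phi=3\sqrt{3k}$ and $p\ge2mn/3$. Hence, $n/p\le 3/(2m)\le k^{-1/2}$ and $\eta\le2k^{-1/2}$.
By Theorem B, $\delta(m,n,k)=3\sqrt{3k}\,(1+O(k^{-1/10}))$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Here $k/n^2\to1-\theta$ and $\eta\to0$. By Theorem B, the ratio $(n^2-r(n,n,p))/n$ tends to $2/\theta$ for $\theta\le2/3$, and to $3\sqrt{3(1-\theta)}$ for $\theta\ge2/3$.
By Lemma \ref{generic-lem}, $(n^2-g(n,n,p))/n$ tends to $2/\theta$ for every $\theta$. The difference is positive for $\theta>2/3$, because
$\theta\sqrt{1-\theta}$ attains its maximum $2/(3\sqrt3)$ only at $\theta=2/3$.
\end{proof}

\end{document}
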